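# Minors of sparse random matroids: optimal size, hitting times and arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the matroid of a random $n\times m$ matrix with $k\ge3$ nonzero entries per column. Over finite fields, Gao and Nelson improved a theorem of Cooper, Frieze and Pegden by locating the appearance of each *fixed* minor to within $o(n)$ columns. We strengthen this in three ways.

1. Just above the threshold, the matroid contains every representable matroid on $c\sqrt n$ elements and a projective geometry on $cn$ elements. Both orders are optimal.
2. Over prime fields, a fixed minor appears at exactly the step when the corank first permits it.
3. The threshold extends to all fields, for discrete distributions of the entries. This proves Gao and Nelson's conjecture over $\mathbb Q$ and the discrete case of their general conjecture, which is false without discreteness.

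## 1. Introduction

Fix $k\ge3$, a field $\mathbb F$, and a permutation-invariant distribution $\mathcal P$ on $(\mathbb F^*)^k$. A *random column* is a vector $\sum_{i=1}^k a_ie_{v_i}\in\mathbb F^n$, where $a\sim\mathcal P$ and, independently, $(v_1,\dots,v_k)$ is a uniform tuple of distinct elements of $[n]$. Let $A_m$ consist of the first $m$ terms of a sequence of independent random columns, and let $M_m$ be its column matroid. The case $\mathbb F=\mathbb F_2$ is the model of Cooper, Frieze and Pegden [6].

Write $\kappa$ for corank, the number of elements minus the rank. Put
$$\tau_s=\min\{m:\kappa(A_m)=s\},\qquad \tau(N)=\min\{m: M_m\text{ has an }N\text{-minor}\}.$$
Let $\rho(d)$ be the largest solution in $[0,1]$ of $\rho=1-e^{-d\rho^{k-1}}$, and define
$$\Phi_d(\alpha)=d\alpha^{k-1}-1+e^{-d\alpha^{k-1}}-\frac{k-1}{k}d\alpha^k,\qquad d_k=\inf\{d>0:\Phi_d(\rho(d))>0\}.$$
Then $d_k/k$ is the $k$-XORSAT threshold. For example, $d_3/3\approx0.918$.

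Call $\mathcal P$ *discrete* if it is concentrated on countably many vectors of positive probability, its *atoms*. In that case let $K$ be the subfield generated by the ratios $a_i/a_j$ over all atoms $a$. Every minor of $M_m$ is $K$-representable.

Throughout, "whp" means with probability tending to 1 as $n\to\infty$. Constants may depend on $k$, $\mathbb F$ and $\mathcal P$.

### Previous results

Cooper, Frieze and Pegden [6] proved that, over $\mathbb F_2$, each fixed binary matroid $N$ has $\tau(N)\le L_Nn$ whp, provided $k\ge k_N$.

The best previous result is due to Gao and Nelson [10]. For all $k\ge3$ and each fixed simple $\mathbb F$-representable $N$ with a circuit, they proved that $\tau(N)=(d_k/k+o(1))n$ whp. They assume that $\mathbb F=\mathbb F_p$, or that $\mathbb F$ is finite and $\mathcal P$ has full support. They remark that the method extends to $K$-representable $N$ over any finite field.

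Gao and Nelson conjectured the same threshold for $0/1$ matrices over $\mathbb Q$, and more generally for $K$-representable $N$ over any field. They asked whether the columns are independent below the threshold for every $\mathcal P$ over $\mathbb Q$, as is known over finite fields [3]. They also raised the question of minors whose size grows with $n$.

More is known for *dense* models, starting with Altschuler and Yang [1]. For uniform matrices over $\mathbb F_q$, Gao, Mausberg and Nelson [9] proved a hitting time theorem for minors of rank $r$ and corank $s$ with $rq^{rs}=o(n)$. They also obtained projective geometries on order $n/\log n$ points from $O(n)$ columns. Ascoli et al. [2] showed that a uniformly random $n$-element binary matroid contains all binary matroids on $c\sqrt n$ elements, even on prescribed ground sets. These results do not apply to the sparse model.

### New results

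For $1\le h\le q^r$ put
$$w(r,h)=h\,(r+1-\log_qh).$$

**Theorem 1 (minors of optimal size).** Let $\mathcal P$ be discrete with $K=\mathbb F_q$, and let $\varepsilon>0$. There is $c>0$ such that the following holds whp if $m\ge(d_k/k+\varepsilon)n$. Simultaneously, every simple $\mathbb F_q$-representable matroid whose rank $r$ and size $h$ satisfy
$$w(r,h)\le cn$$
is a minor of $M_m$. In particular, $M_m$ whp contains:

* (a) $PG(t-1,q)$ for some $t\ge\log_qn-O(1)$;
* (b) every $\mathbb F_q$-representable matroid with at most $c\sqrt n$ elements.

For $m=O(n)$, both (a) and (b) are optimal up to the constants. So is the condition $w(r,h)\le cn$, for every pair $(r,h)$ with $h\ge2qr$ (Section 7).

**Theorem 2 (hitting time).** Let $\mathbb F=\mathbb F_p$ with $p$ prime. There is $c>0$ such that whp
$$\tau(N)=\tau_{\kappa(N)}$$
simultaneously for all $\mathbb F_p$-representable $N$ with at most $\sqrt n$ elements and $1\le\kappa(N)\le c\log n/\log\log n$. For each fixed such $N$, the difference $\tau(N)-\tau_1$ is bounded in probability.

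For example, in the model of [6] the Fano plane whp appears exactly when the corank reaches 4. The simultaneous statement fails for coranks above $2\log_2(2n)$ (Section 7).

**Theorem 3 (all fields).** Let $\mathbb F$ be any field.

* (a) For every $\mathcal P$, we have $\tau_1/n\to d_k/k$ in probability.
* (b) If $\mathcal P$ is discrete and $N$ is a fixed $K$-representable matroid with a circuit, then $\tau(N)/n\to d_k/k$ in probability.

Part (a) answers the independence question of [10]; for non-discrete $\mathcal P$ we assume only that ranks are measurable. Part (b) proves the conjecture over $\mathbb Q$, and the general conjecture for discrete $\mathcal P$. Section 7 gives a counterexample for non-discrete $\mathcal P$.

### Method and conventions

The main step for Theorems 1 and 3 is Proposition 9. It shows that $M_m$ has a structured random minor, still with linearly many rows, in which we can carry out linear computations. Theorem 2 follows from a switching argument.

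Lemmas 4 and 5 are versions of the pinning lemma and rank formula of [3, 5]. We include short proofs, following the Aizenman–Sims–Starr scheme used there, so as to cover exactly our model. Lemma 8 uses the depth-first search argument of [4]. Cutting a long path into pieces and then sprinkling is familiar from graph minors [8]. The second moment estimate for subset sums goes back to [7].

We also call rows *vertices*. Rescaling a column does not change the matroid. Contracting columns means passing to the quotient by their span.

## 2. Rank, circuits and spanned coordinates

**Lemma 4.** Let $x_1,\dots,x_n$ be vectors in a vector space. Choose $\theta$ uniformly from $\{0,\dots,T-1\}$, and choose $v_1,\dots,v_\theta,u_1,\dots,u_j$ independently and uniformly from $[n]$. Put
$$X=\operatorname{span}(x_{v_1},\dots,x_{v_\theta}),\qquad W=\{v:x_v\in X\}.$$
With probability at least $1-j^2/T$, the family $(x_{u_i}:u_i\notin W)$ is linearly independent modulo $X$.

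*Proof.* Let $\alpha_t$ be the expectation of $|W|/n$ when $\theta$ is replaced by $t$. This is a nondecreasing sequence in $[0,1]$. If the conclusion fails, some $x_{u_i}$ lies in $X+\operatorname{span}(x_{u_1},\dots,x_{u_{i-1}})$ but not in $X$. For a given $i$ this has probability
$$\frac1T\sum_{t<T}(\alpha_{t+i-1}-\alpha_t)\le\frac{i-1}T.\qquad\square$$

Let $\varphi(d)=\max_{0\le\alpha\le1}\Phi_d(\alpha)$. We have $\Phi_d(0)=0$ and
$$\Phi_d'(\alpha)=d(k-1)\alpha^{k-2}\big(1-e^{-d\alpha^{k-1}}-\alpha\big).$$
This is positive exactly where $d>\sum_{j\ge1}\alpha^{j-k+1}/j$. The sum is convex on $(0,1)$ and tends to infinity at both ends. So the set where $\Phi_d'>0$ is either empty or an interval with right endpoint $\rho=\rho(d)$. Hence $\varphi(d)=\max\{0,\Phi_d(\rho)\}$. With $\lambda=d\rho^{k-1}$, direct substitution gives
$$\Phi_d(\rho)=\lambda\rho/k-\Pr(\mathrm{Po}(\lambda)\ge2).\tag{1}$$

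**Lemma 5.** If $km/n\to d>0$, then $\kappa(A_m)/n\to\varphi(d)$ in probability.

*Proof.* The lower bound is trivial if $\varphi(d)=0$. Otherwise $d>\inf\{d':\rho(d')>0\}$. For such $d$, the 2-core of the hypergraph of column supports whp has $(\lambda\rho/k+o(1))n$ edges and $(\Pr(\mathrm{Po}(\lambda)\ge2)+o(1))n$ vertices [11]. By (1), whp $\kappa(A_m)\ge(\varphi(d)-o(1))n$.

For the upper bound, fix $T$. Let $B_n$ have $n$ rows and $\mathrm{Po}(dn/k)$ random columns, together with unit columns $e_{v_1},\dots,e_{v_\theta}$ chosen as in Lemma 4. Define $B$ in the same way, but with $\mathrm{Po}(d(n+1)/k-d)$ random columns. Call $v$ *frozen* if $e_v\in\operatorname{span}B$, and let $\alpha$ be the proportion of frozen vertices.

We obtain $B_n$ from $B$ by adding $\mathrm{Po}(d(k-1)/k)$ random columns. Each one supported on frozen vertices increases the corank. Thus
$$\mathbb E\kappa(B_n)-\mathbb E\kappa(B)\ge\frac{k-1}kd\,\mathbb E\alpha^k-o(1).$$

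We obtain $B_{n+1}$ from $B$ by adding a row and $\mathrm{Po}(d)$ columns containing that row. (The possibility of a unit column in the new row affects the expected corank by only $O(T^2/n)$.)

Suppose there are $j$ new columns. By Lemma 4, except with probability $O(j^2/T+j/n)$, the unit vectors of their unfrozen old vertices form an independent family modulo $\operatorname{span}B$. In that case a dependency among the new columns modulo $\operatorname{span}B$ involves only those columns whose old vertices are all frozen. Suppose there are $j'$ of these. Modulo $\operatorname{span}B$ they are nonzero multiples of $e_{n+1}$, so the corank increases by $(j'-1)^+$. In every case it increases by at most $j$.

Given $B$, the variable $j'$ is Poisson with mean $d\alpha^{k-1}+o(1)$. Therefore
$$\mathbb E\kappa(B_{n+1})-\mathbb E\kappa(B)\le\mathbb E\big[d\alpha^{k-1}-1+e^{-d\alpha^{k-1}}\big]+O(1/T)+o(1).$$
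Subtracting the two estimates and summing over $n$ gives $\limsup\mathbb E\kappa(B_n)/n\le\varphi(d)+O(1/T)$.

Adding or changing one column changes the corank by at most 1. Letting $T\to\infty$, we get $\limsup\mathbb E\kappa(A_m)/n\le\varphi(d)$. The bounded differences inequality completes the proof. $\square$

It follows that $\varphi$ is nondecreasing, zero below $d_k$, and positive above $d_k$. We need two further facts, valid for $d'>d>d_k$:
$$\varphi(d')-\varphi(d)\ge(d'-d)\rho(d)^k/k,\tag{2}$$
$$d\,\rho(d)^{2(k-2)}>1.\tag{3}$$

For (2), note that $x\mapsto\Phi_x(\rho(d))$ is convex and has derivative $\rho(d)^k/k$ at $x=d$.

For (3), let $Z\sim\mathrm{Po}(\lambda)$. Since (1) is positive,
$$k<\frac{\lambda\rho}{\Pr(Z\ge2)}=\mathbb E[Z\mid Z\ge2]\le\lambda+2.$$
Thus $\lambda>k-2\ge1$, and
$$d\rho^{2k-4}=\lambda(1-e^{-\lambda})^{k-3}\ge\lambda-(k-3)\lambda e^{-\lambda}\ge\lambda-(k-3)>1.$$

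**Lemma 6.** For every sufficiently small $\delta>0$ the following hold.

* (a) Whp $A_{2n}$ has no circuit with fewer than $\delta n$ columns.
* (b) Let $E_{m,s}$ be the event that $\kappa(A_m)=s$ and at least $\delta n$ columns of $A_m$ lie in circuits. Then $\sum_{m\le2n}\Pr(E_{m,s})\le2/\delta$ for every $s\ge1$.

*Proof.* (a) A circuit of $j$ columns meets at most $kj/2$ rows. The expected number of $j$-sets of columns meeting so few rows is at most
$$\binom{2n}j\binom n{\lfloor kj/2\rfloor}\Big(\frac{kj}{2n}\Big)^{kj}\le\big(C(j/n)^{k/2-1}\big)^j.$$
The sum over $1\le j<\delta n$ is $o(1)$.

(b) By exchangeability, given $E_{m,s}$ the last column lies in a circuit with probability at least $\delta/2$. In that case $\tau_s=m$. So $\Pr(E_{m,s})\le(2/\delta)\Pr(\tau_s=m)$, and we sum over $m$. $\square$

Let $\mathcal G$ be the event in (a). Since $\tau_s\le n+s$, part (b) gives
$$\mathbb E\big[(\tau_s-\tau_1)\mathbf 1_{\mathcal G}\big]\le2s/\delta\qquad(1\le s\le n).\tag{4}$$

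**Proof of Theorem 3(a).** If $d>d_k$, Lemma 5 gives $\tau_1\le dn/k$ whp. If $d<d'<d_k$, it gives some $s=o(n)$ with $\tau_s>d'n/k$ whp. Then (4) and Markov's inequality give $\tau_1>dn/k$ whp. $\square$

Now suppose that $\mathcal P$ has finite support. If every atom has coordinate sum zero, let $\Lambda$ be the sum-zero hyperplane of $\mathbb F^n$. Otherwise let $\Lambda=\mathbb F^n$. All columns lie in $\Lambda$. Write $\mathbb F^W$ for the space of vectors supported on $W$.

**Lemma 7.** Let $d_k<d_1<d_2$, $\alpha<\rho(d_1)$ and $m\ge d_2n/k$. Whp there is $W\subseteq[n]$ with $|W|\ge\alpha n$ and $\Lambda\cap\mathbb F^W\subseteq\operatorname{span}A_m$.

*Proof.* Put $\rho=\rho(d_1)$, $m_1=\lfloor d_1n/k\rfloor$ and $m_2=\lfloor(d_1+d_2)n/(2k)\rfloor$. Let $p_j$ be the conditional probability, given $A_j$, that a fresh random column lies in $\operatorname{span}A_j$. The sequence $p_j$ is nondecreasing, and $\kappa(A_j)-\sum_{i<j}p_i$ is a martingale with bounded increments. By Lemma 5 and (2), whp
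$$p_{m_2}\ge\frac{\kappa(A_{m_2})-\kappa(A_{m_1})}{m_2-m_1}-o(1)\ge\rho^k-o(1).$$

Fix such an $A_{m_2}$. Apply Lemma 4, with $j=k$ and $T=\lceil\sqrt n\rceil$, to the images of the $e_v$ modulo $\operatorname{span}A_{m_2}$. Outside an event of probability $o(1)$, a random column that lies in this span is supported on the set $W$ of that lemma. Thus $\mathbb E(|W|/n)^k\ge\rho^k-o(1)$. Consequently there is a set $W_0$ with $|W_0|\ge(\rho-o(1))n$ such that $\mathbb F^{W_0}$ has dimension at most $\sqrt n$ modulo $\operatorname{span}A_{m_2}$.

At most $\sqrt n$ later columns can both be supported on $W_0$ and increase the rank. Let $p^*$ be the probability, given $A_m$, that a random column conditioned to be supported on $W_0$ is outside $\operatorname{span}A_m$. If $p^*>n^{-1/4}$, then each of the $\Omega(n)$ steps after $m_2$ had conditional probability $\Omega(n^{-1/4})$ of giving such an increase. Comparison with a binomial variable therefore shows that whp $p^*\le n^{-1/4}$.

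Take two random columns on $W_0$ that differ only in their last vertices $u,v$. Their difference is $a_k(e_u-e_v)$. So all but an $o(1)$ proportion of the pairs in $W_0$ satisfy $e_u-e_v\in\operatorname{span}A_m$. This equivalence relation therefore has a class $W$ of size $(1-o(1))|W_0|$. All sum-zero vectors on $W$ lie in the span.

Finally, a random column on $W_0$ is supported on $W$ and lies in the span with probability $1-o(1)$. If some atom has nonzero sum, then some such column has nonzero sum, and all of $\mathbb F^W$ lies in the span. $\square$

## 3. A structured minor with linearly many rows

**Lemma 8.** Fix $g\ge3$, and let $B_0,\dots,B_{g-1}$ be disjoint sets of size $t$, indexed modulo $g$. Include each arc from $B_{j-1}$ to $B_j$ independently with probability at least $32/t$. With probability tending to 1 as $t\to\infty$, there is a directed path starting in $B_0$ with at least $gt/3$ vertices.

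*Proof.* Except with probability $g4^te^{-2t}$, there is an arc from every subset of $B_{j-1}$ of size at least $t/4$ to every such subset of $B_j$.

Run depth-first search. The stack is always a directed path, and no arc goes from a finished vertex to an unvisited one. Stop when some part $B_{j-1}$ first has at least $t/4$ finished vertices. Then $B_j$ has fewer than $t/4$ unvisited vertices and fewer than $t/4$ finished vertices. So the stack contains more than $t/2$ vertices of $B_j$, and it contains the required path. $\square$

Let $\mathcal P$ be discrete. Let $\Gamma$ be the multiplicative group generated by
$$G=\{-a_i/a_j: a\text{ an atom},\ i\ne j\}.$$
The set $G$ is closed under inverses. Also $-1=(-a_1/a_2)(-a_2/a_3)(-a_3/a_1)\in\Gamma$. Hence the finite sums of elements of $\Gamma$ form a ring with fraction field $K$. If $K$ is finite, this ring equals $K$.

For a finite set $\Delta\subseteq\Gamma$, a *$\Delta$-vector of weight $j$* is a vector with exactly $j$ nonzero entries, all in $\Delta$. Let $R(\nu,\eta,\Delta)$ be the random matrix with $\nu$ rows and the following columns:

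* all *unit columns* $e_i$;
* all *path columns* $e_{i+1}-e_i$;
* for $j=2,3$, independently, $\mathrm{Po}(\eta\nu^{1-j})$ copies of each $\Delta$-vector of weight $j$.

**Proposition 9.** Let $\varepsilon>0$ and let $\Delta\subseteq\Gamma$ be finite. There are a constant $\eta>0$ and an integer $\nu=\Theta(n)$ such that, for $m\ge(d_k/k+\varepsilon)n$, we can couple $A_m$ with $R=R(\nu,\eta,\Delta)$ so that whp the matroid of $R$ is a minor of $M_m$.

*Proof.* **Step 0: parameters.** Choose a finite permutation-invariant set of atoms, of total mass close to 1, whose group $\Gamma$ still contains $\Delta$. Delete the columns with other coefficient vectors. At the cost of halving $\varepsilon$, we may thus assume that $\mathcal P$ has finite support.

Let $H(d)$ consist of $\mathrm{Po}(dn/k)$ random columns. In $H(d)$ the multiplicities of the pairs (atom, vertex tuple) are independent Poisson variables. For some $d>d_k$ and $\varepsilon'>0$, we may assume that whp $A_m$ contains disjoint independent copies of $H(d)$, $H(\varepsilon')$ and $H(\varepsilon')$.

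Choose the following, in order:

* $d_1,d_2,d_3$ with $d_k<d_1<d_2<d_3<d$;
* using (3), a number $\alpha<\rho(d_1)$ such that $\sigma=\alpha^{k-2}$ satisfies $d_1\sigma^2>1$;
* an integer $D$ such that $\xi=\min\{\mathrm{Po}(d_2),D\}$ has mean $\mu>d_1$;
* $\beta\in(0,1/3)$ with $d(1-\beta)^{k-1}>d_3$.

Fix an atom $a^*$. Choose $\gamma_1,\dots,\gamma_g\in G$, with $g\ge3$ and product 1, so that the partial products $\pi_j=\gamma_1\cdots\gamma_j$ satisfy
$$\{\gamma a^*_1/a^*_i:\gamma\in\Delta,\ 1\le i\le3\}\subseteq\{\pi_0,\dots,\pi_{g-1}\}.\tag{5}$$
Such a sequence is given by a closed walk in the Cayley graph of $\Gamma$. Finally, let $\ell$ be a large constant, to be fixed in Step 3.

**Step 1: growing trees.** Take $\lfloor\zeta\mu^{-\ell}n\rfloor$ root vertices, where $\zeta=\beta(\mu-1)/(2k\mu)$. We grow disjoint trees of depth $\ell$ from them in $H(d)$. A vertex is *used* if it is a root or lies in a column already selected. We abort if more than $\beta n$ vertices are used.

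To process a tree vertex $u$ of depth less than $\ell$, reveal the columns that contain $u$ and whose other vertices are all unused. None of these has been examined before. Their number is Poisson with mean at least $d_3$, and with probability $1-O(1/n)$ they pairwise meet only in $u$.

Since $\xi$ is bounded and $d_3>d_2$, the largest number of these columns that pairwise meet only in $u$ stochastically dominates $\xi$. So we can select such a family whose size has the law of $\xi$, independently of the past. In each selected column, declare one new vertex to be a child of $u$, and call the other $k-2$ new vertices *side vertices*.

Until an abort, this produces independent Galton–Watson trees. Without aborts they would use at most $k\zeta n\mu/(\mu-1)=\beta n/2$ vertices in expectation. By the law of large numbers, whp we do not abort. Let $U$ be the set of tree vertices; side vertices are not in $U$.

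**Step 2: eliminating side vertices.** Let $Z$ be the set of columns of $H(d)$ that avoid $U$. These are unexamined. They form a Poisson model on $n'=n-|U|$ vertices with density parameter at least $d_3$.

Fix $\alpha'\in(\alpha,\rho(d_1))$. By Lemma 7, whp there is a set $W'\subseteq[n]\setminus U$ of size $\lceil\alpha'n'\rceil$ with $\Lambda\cap\mathbb F^{W'}\subseteq\operatorname{span}Z$. Choose one such set uniformly at random. By symmetry, conditionally on Step 1, it is a uniformly random subset of $[n]\setminus U$ of that size. We can therefore couple it with a set $W$, containing each vertex outside $U$ independently with probability $\alpha$, so that whp $W\subseteq W'$. Whp also $|W|\ge\alpha n/2$.

Contract $Z$. From now on we use only columns supported on $U\cup W$. A linear combination of such columns lies in $\Lambda$, so it lies in $\operatorname{span}Z$ if and only if it vanishes on $U$. Thus *after the contraction these columns are represented by their restrictions to $U$.*

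Call a tree column *open* if all its side vertices lie in $W$. Tree columns are open independently with probability $\sigma$. The open components of the roots are therefore independent Galton–Watson trees, with bounded offspring of mean $\mu\sigma>1$.

The second moment of the size of generation $\ell$ is $O((\mu\sigma)^{2\ell})$, uniformly in $\ell$. By the Paley–Zygmund inequality, this size is at least $(\mu\sigma)^\ell/2$ with probability bounded below independently of $\ell$.

Contract the columns of these open components. Each restricts to $a_ie_u+a_je_v$, where $v$ is a child of $u$. Contracting it identifies $e_v$ with $\gamma e_u$ for some $\gamma\in G$. The root vectors remain linearly independent.

Since $\Gamma$ is abelian, products of $\ell$ elements of $G$ take at most $(\ell+1)^{|G|}$ values. By the pigeonhole principle, whp there are *blocks* $C_1,\dots,C_t\subseteq U$, in distinct trees, with
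$$t\ge c_0\mu^{-\ell}n,\qquad|C_i|=L:=\left\lceil\frac{(\mu\sigma)^\ell}{2(\ell+1)^{|G|}}\right\rceil,$$
such that all $e_v$ with $v\in C_i$ have the same image $f_i$. Here $c_0>0$ does not depend on $\ell$. The vectors $f_i$ are linearly independent. Since $\mu\sigma^2>1$, both $L$ and $tL^2/n$ can be made arbitrarily large by increasing $\ell$.

**Step 3: unit and path columns.** Expose the first copy of $H(\varepsilon')$. In this step the implied constants do not depend on $\ell$.

The number of columns with one vertex in $C_i$ and all others in $W$ is Poisson with mean $\Omega(L)$. So, for large $\ell$, whp at least half of the blocks have a column proportional to $f_i$. From these blocks form $g$ classes $B_0,\dots,B_{g-1}$ of size $\lfloor t/(2g)\rfloor$.

For $1\le j\le g$, use permutation invariance to choose an atom $a$ with $\gamma_j=-a_1/a_2$. Draw an arc from $C_i\in B_{j-1}$ to $C_{i'}\in B_j$ if some column has coefficient vector $a$, first vertex in $C_i$, second vertex in $C_{i'}$, and all other vertices in $W$. Such a column is proportional to $f_{i'}-\gamma_jf_i$. Arcs appear independently, each with probability $\Omega(L^2/n)$.

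Fix $\ell$ so large that Lemma 8 applies. Whp we obtain a path consisting of $\nu=\Theta(n)$ consecutive *rounds*, each passing through $B_0,\dots,B_{g-1}$.

Contract the $g-1$ arc columns inside each round. Let $\hat e_i$ be the vector of the first block of round $i$. The $\hat e_i$ are independent, and the block of round $i$ in $B_j$ now has vector $\pi_j\hat e_i$. We have a column proportional to each $\hat e_i$. Since $\gamma_g\pi_{g-1}=1$, the arcs between rounds give the columns $\hat e_{i+1}-\hat e_i$.

**Step 4: random columns.** Expose the second copy of $H(\varepsilon')$. Consider a vector $y=\sum_{l=1}^jy_l\hat e_{i_l}$ with $j\in\{2,3\}$, $i_1<\dots<i_j$ and $y_l\in\Delta$. By (5), round $i_l$ contains a block with vector $(y_la^*_1/a^*_l)\hat e_{i_l}$.

Take a column with coefficient vector $a^*$, with its $l$th vertex in that block for each $l\le j$, and with its other vertices in $W$. It represents $a^*_1y$. The number of such columns is Poisson with mean $\Omega(n^{1-j})$, and these numbers are independent for different $y$. Thinning gives mean exactly $\eta\nu^{1-j}$, for a small constant $\eta$. Delete all other columns. $\square$

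## 4. Fixed minors over any field

We use two operations on $R$.

* To *merge* an interval of rows, contract the path columns inside it. The interval becomes a single row, which still has a unit column.
* To *assign* $e_z:=y$, where $y$ does not involve row $z$, contract a column $e_z-y$. This substitutes $y$ for $e_z$ everywhere. The other rows remain a basis.

Assume $1\in\Delta=-\Delta$. Call a set of (merged) rows *complete* if every $\Delta$-vector of weight 3 on these rows is a column.

Let $e_1,\dots,e_r$ be the unit vectors of some rows in a complete set. Let $y=\sum_{l=1}^j\gamma_le_{i_l}$, where $j\ge1$, $\gamma_l\in\Delta$, $i_l\le r$, and repetitions are allowed. Using fresh rows $z_0,\dots,z_j$ of the complete set, assign
$$e_{z_0}:=0,\qquad e_{z_l}:=e_{z_{l-1}}+\gamma_le_{i_l}\quad(1\le l\le j).\tag{6}$$
Then $e_{z_j}$ becomes $y$, and $e_1,\dots,e_r$ remain independent. We say that we have *written $y$ into row $z_j$*.

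**Proof of Theorem 3(b).** The lower bound follows from part (a), since $\tau(N)\ge\tau_1$.

For the upper bound, represent $N$ over $K$ and clear denominators, so that every entry is a finite sum of elements of $\Gamma$. Let $\Delta$ consist of these elements, their negatives and $\pm1$. Apply Proposition 9 with an arbitrary $\varepsilon>0$.

Merge the rows of $R$ into a large but fixed number of intervals, each of linear length. Each $\Delta$-vector of weight 3 on these rows has Poisson multiplicity with mean $\Omega(n)$, so whp they form a complete set. Write each column of the representation of $N$ into its own row. The unit columns of those rows now represent $N$. $\square$

## 5. Proof of Theorem 1

Let $K=\mathbb F_q$ have characteristic $p$. By Proposition 9 it suffices to work in $R=R(\nu,\eta,\Gamma)$ with $\nu=\Theta(n)$. Take three disjoint intervals of rows $Q,X,Y$, each of length $\lfloor\nu/3\rfloor$. We first build a device that forms subset sums at constant cost per term.

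**Lemma 10.** Whp we can construct a list of $T=\Omega(n)$ vectors $z_i=\gamma_ie_{v_i}$, called *offers*, with the following properties.

* (a) Conditionally on success and on the columns supported in $Q$, the pairs $(\gamma_i,v_i)$ are independent and uniform in $\Gamma\times Q$.
* (b) Let $0=i_0<i_1<\dots<i_h\le T$ and $I_j\subseteq(i_{j-1},i_j]$ be arbitrary. Among the columns not supported in $Q$, we can contract some so that $\mathbb F_q^Q$ embeds in the quotient and $h$ others become the vectors $\sum_{i\in I_j}z_i$, for $1\le j\le h$.

*Proof.* Let $L$ be a large constant and $t=\lfloor|Y|/(3L)\rfloor$. Merge $3t$ disjoint intervals of length $L$ in $Y$. Divide the resulting basis vectors into three classes $B_0,B_1,B_2$ of size $t$.

Call $x\in X$ *live* if there are columns of both of the following kinds:

* $e_x-\gamma e_v$, with $(\gamma,v)\in\Gamma\times Q$;
* $e_x+f-f'$, with $f\in B_{j-1}$ and $f'\in B_j$ for some $j$ modulo 3.

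Rows of $X$ are live independently, with probability bounded below independently of $L$. For each live $x$, choose one column of each kind at random. This gives $x$ a uniform arc $(f,f')$ and a uniform pair $(\gamma,v)$, all independent.

If $L$ is large, whp there are at least $200t$ live rows. Taking $\mathrm{Po}(120t)$ of their arcs gives each of the $3t^2$ possible arcs independently, with probability $1-e^{-40/t}\ge32/t$. By Lemma 8, whp there is a path $f_0,\dots,f_T$ with $T=\Omega(n)$. Its columns are
$$c_i=e_{x_i}+f_{i-1}-f_i,$$
with distinct $x_i$. Let $e_{x_i}-z_i$ be the other column chosen for $x_i$. The path is chosen without looking at the $z_i$, which gives (a).

For (b), assign $f_{i_j}:=0$ for $0\le j\le h$. Assign $e_{x_i}:=z_i$ if $i\in\bigcup_jI_j$, and $e_{x_i}:=0$ otherwise. For each $i<i_h$ outside $\{i_0,\dots,i_h\}$, in increasing order, assign $f_i:=f_{i-1}+e_{x_i}$ by contracting $c_i$. Then $c_{i_j}$ becomes $\sum_{i\in I_j}z_i$. $\square$

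Assume $c\le1$, so that every pair $(r,h)$ under consideration has $r\le h\le w(r,h)\le n$. We treat large and small ranks separately.

### Large rank: $r\ge2\log_qn$

Here $w(r,h)\ge hr/2$, so $hr\le2cn$ and $r\le\sqrt{2n}$. Put $s=2r$. Merge $Q$ into $s$ intervals of nearly equal length, with basis vectors $f_1,\dots,f_s$. An offer equals any given $\gamma f_j$ with probability at least $1/(2qs)$.

Choose $\theta>0$, depending only on $q$, so that at most $(4/3)^r$ vectors in $\mathbb F_q^s$ have weight at most $\theta s$.

Let $C$ be a large integer. Cut the list of offers into *segments*, each made of $p$ consecutive pieces of length $Cs$. For a segment, let $J$ be the set of indices $j$ such that each of its $p$ pieces contains $\gamma f_j$ for every $\gamma\in\Gamma$.

Every element of $\mathbb F_q$ has the form $\sum_{\gamma\in\Gamma}n_\gamma\gamma$ with $0\le n_\gamma<p$. So *every vector supported on $J$ is a subset sum of the segment*. For $C$ large in terms of $q$,
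$$\Pr(j\notin J)\le pq\,e^{-C/(2q)}\le\tfrac16,$$
$$\Pr\big(|J|<(1-\theta)s\big)\le pq\,2^s\exp\Big(-\frac{C\theta s}{2pq^2}\Big)\le q^{-s}\le n^{-4}.$$
The second bound holds because, on that event, some piece and some $\gamma$ miss at least $\theta s/(pq)$ indices.

If $c$ is small there are at least $r+h$ segments, since $(r+h)pCs\le8pCcn\le T$. Write $J_i$ for the set $J$ of segment $i$.

For $i\le r$, choose $y_i$ uniformly from $\mathbb F_q^{J_i}$. For fixed $u\ne0$, the events $u\cdot y_i=0$ are independent, and each has probability at most $1/6+1/q\le2/3$. Hence, except with probability $(8/9)^r+O(n^{-3})$, both of the following hold:

* every segment has $|J_i|\ge(1-\theta)s$;
* no nonzero vector of weight at most $\theta s$ is orthogonal to all of $y_1,\dots,y_r$.

These failure probabilities sum to $o(1)$ over the relevant $r$. When both statements hold, taking orthogonal complements shows that
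$$\mathbb F_q^{J_i}+\operatorname{span}(y_1,\dots,y_r)=\mathbb F_q^s\quad\text{for every }i.$$

By Lemma 10, we can produce $y_1,\dots,y_r$ from the first $r$ segments and contract them. The quotient of $\mathbb F_q^s$ has dimension at least $r$, and each of the next $h$ segments can produce any vector in it. So every $\mathbb F_q$-representable matroid of rank $r$ and size $h$ is a minor.

### Small rank: $r<2\log_qn$

**Making the offers uniform.** Write $\mathbb F_q^r=V_1\oplus\dots\oplus V_{10}$ with $|V_i|\le qn^{1/5}$. Take disjoint intervals $Q_0,\dots,Q_{10}\subseteq Q$ of length $\lfloor|Q|/11\rfloor$. Merge $Q_0$ into $\lfloor n^{1/4}\rfloor$ intervals of equal length. For $i\ge1$, merge $Q_i$ into $|V_i|$ intervals of equal length, indexed by $V_i$. Rounding leaves $O(n^{1/4})$ rows over, which we ignore.

There are $O(n^{1/4})$ merged intervals, each of length $\Omega(n^{3/4})$. Each $\Gamma$-vector of weight 3 on them has Poisson multiplicity with mean $\Omega(n^{1/4})$. So they form a complete set, except with probability $e^{-\Omega(n^{1/4})}$.

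Identify $\mathbb F_q^r$ with the span of $r$ merged rows in $Q_0$. For each $i$ and each $y\in V_i$, use (6) to write $y$ into the interval of $Q_i$ indexed by $y$. This needs $O(n^{1/5}\log n)$ auxiliary rows in total, and these are available in $Q_0$.

Cut the list of offers into consecutive groups of ten. Call a group *usable* if, for each $i$, its $i$th offer comes from a merged interval of $Q_i$. Groups are usable independently, with probability at least $12^{-10}$. So, except with probability $e^{-\Omega(n)}$, there are at least $T'=\Omega(n)$ usable groups.

Conditionally on which groups are usable, their sums $u_1,\dots,u_{T'}$ are independent and uniform in $\mathbb F_q^r$. By Lemma 10, we can cut this list into intervals in any way and produce one subset sum from each interval. For the analysis, extend it to an infinite independent uniform sequence.

**A greedy procedure.** Fix a target set $S\subseteq\mathbb F_q^r$ of size $h$. Read the $u_i$ in order. As soon as some nonempty subset of the terms read since the last cut sums to a remaining target, make a cut and remove that target.

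Let $D_j$ be the number of terms read while exactly $j$ targets remain. The $2^l-1$ nonempty subset sums of $l$ fresh terms are uniform and pairwise independent. By Chebyshev's inequality, conditionally on the past,
$$\Pr(D_j>l)\le2^{1-l}q^r/j\qquad(l\ge0).$$
Hence, again conditionally on the past,
$$\mathbb E\,2^{D_j/2}\le\sum_{l\ge1}2^{l/2}\,2^{2-l}\,\frac{q^r}j\le\frac{10q^r}j.$$
Markov's inequality gives
$$\Pr\Big(\sum_{j=1}^hD_j>T'\Big)\le2^{-T'/2}\frac{(10q^r)^h}{h!}\le2^{-T'/2}\Big(\frac{10eq^r}h\Big)^h.$$

There are at most $(eq^r/h)^h$ target sets. So the probability that any of them needs more than $T'$ terms is at most
$$2^{-T'/2}e^{O(w(r,h))}.$$
This is $e^{-\Omega(n)}$ when $c$ is small. A union bound over $r$ and $h$ completes the proof of the main assertion.

### The special cases

The geometry $PG(t-1,q)$ has $h\ge q^{t-1}$ elements, so $w(t,h)\le2h\le2q^t$. This gives (a).

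A matroid represented by $x_1,\dots,x_h$ is a contraction of the simple matroid represented by the $3h$ vectors $x_i+b_i+b_i'$, $b_i$ and $b_i'$, where the $b_i,b_i'$ are new basis vectors. That simple matroid has $w\le12h^2$. This gives (b), after decreasing $c$. $\square$

## 6. Proof of Theorem 2

In this section a matrix is recorded as a sequence of pairs (coefficient vector, vertex tuple). If $A$ has $m$ columns, write $\Pr(A)$ for the probability that $A_m=A$. The *degree* of a row is its number of nonzero entries, and "entry" always means nonzero entry.

Call $A$ *good* if:

* it has no circuit with fewer than $\delta n$ columns;
* it has at least $\delta n$ zero rows;
* all degrees are at most $\log n$, and the sum of their squares is at most $n/\delta$.

For small $\delta$, Lemma 6 and standard degree estimates show that whp $A_{2n}$ is good. Then every $A_m$ with $m\le2n$ is good.

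Suppose $\kappa(A)=s\ge1$. Write a basis of $\ker A$ as the rows of a matrix, and let $x_e\in\mathbb F_p^s$ be the column of this matrix corresponding to column $e$ of $A$. The vectors $x_e$ represent the dual matroid. Call $A$ *deficient* if some $z\in\mathbb F_p^s$ equals $x_e$ for fewer than $\sqrt n$ columns $e$. This does not depend on the basis.

We will prove that, for small $c$ and $1\le s\le c\log n/\log\log n$,
$$\sum_m\Pr(A_m\text{ is good, has corank }s\text{ and is deficient})\le n^{-1/2}.\tag{7}$$

This implies the theorem. By (7), whp none of the relevant matrices $A_{\tau_s}$ is deficient. The dual of $M_{\tau_s}$ then contains, as a restriction, every $\mathbb F_p$-representable matroid of rank $s$ with at most $\sqrt n$ elements. Dualizing gives $\tau(N)\le\tau_{\kappa(N)}$. The reverse inequality holds because taking minors cannot increase corank. The last assertion of the theorem follows from (4).

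To prove (7), fix a good deficient $A$ with $m$ columns and corank $s$. Then $\delta n\le m\le n+s$. Fix a basis of $\ker A$, a vector $z$ witnessing deficiency, and an atom $a^*$ that does not depend on $A$.

If an entry of column $e$ has coefficient $a_i$, define its *flow* to be $a_ix_e$. The flows in each row sum to zero. We will modify $A$ so as to insert $p$ new columns with $x_e=z$ while preserving this property.

**Choosing entries.** Choose $t=Cs$ columns independently and uniformly, and let $\phi_1,\dots,\phi_t$ be the flows of their first entries. Every nonzero kernel vector has weight at least $\delta n$. So $\Pr(y\cdot\phi_i\ne0)\ge\delta/2$ for every $y\ne0$.

Put $\omega=e^{2\pi\mathrm i/p}$. The number of subsets of the list $\phi_1,\dots,\phi_t$ with sum $z'$ is
$$\frac{2^t}{p^s}\sum_{y\in\mathbb F_p^s}\omega^{-y\cdot z'}\prod_{i=1}^t\frac{1+\omega^{y\cdot\phi_i}}2.$$
The summand for $y=0$ equals 1. For a large constant $C$,
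$$\mathbb E\sum_{y\ne0}\prod_{i=1}^t\Big|\frac{1+\omega^{y\cdot\phi_i}}2\Big|\le p^s\Big(1-\frac\delta2\big(1-\cos\tfrac\pi p\big)\Big)^t\le\frac1{4pk}.$$
Thus, with probability at least $1-1/(4pk)$, every vector of $\mathbb F_p^s$ is a subset sum of the list.

Take $pk$ independent such lists, indexed by $(j,i)\in[p]\times[k]$. Together they have $b=pkt=O(s)$ columns. Let $v_1,\dots,v_b$ be the first vertices of these columns. Call the choice *admissible* if:

1. the subset sums of each list cover $\mathbb F_p^s$;
2. the degrees of $v_1,\dots,v_b$ sum to at most $4b/\delta^2$;
3. the $v_l$ are distinct, and no column of $A$ contains two of them.

Condition 1 fails with probability at most $1/4$. So does condition 2, because $\mathbb E\deg v_l\le\sum_v\deg(v)^2/m\le\delta^{-2}$. Condition 3 fails with probability $O(b^2\log^2n/n)$. So there are at least $m^b/3$ admissible choices.

**The switching.** Given an admissible choice, choose distinct zero rows $u_{j,i}$ for $(j,i)\in[p]\times[k]$. Form $A'$ as follows.

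* From list $(j,i)$, select by a fixed rule a set of first entries with total flow $-a^*_iz$. Move these entries to row $u_{j,i}$.
* Move all remaining entries of rows $v_1,\dots,v_b$ to row $v_1$.
* For each $j\in[p]$, insert the column with coefficient vector $a^*$ and vertices $(u_{j,1},\dots,u_{j,k})$ at an arbitrary position.

By condition 3, every column still has $k$ distinct vertices. There are at least $(m^b/3)(\delta n/2)^{pk}m^p$ switchings from $A$, and each has $\Pr(A')\ge\mathcal P(a^*)^pn^{-pk}\Pr(A)$. Hence
$$\sum_{\text{switchings from }A}\Pr(A')\ge e^{-O(b)}n^{b+p}\Pr(A).\tag{8}$$

Set $x_e=z$ for the new columns. The total flow in row $u_{j,i}$ is zero by construction. The total flow in row $v_1$ is $\sum_{j,i}a^*_iz=p\sum_ia^*_iz=0$. So the $s$ basis vectors of $\ker A$ extend to vectors in $\ker A'$. In particular, at least $\delta n$ columns of $A'$ lie in circuits.

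A vector of $\ker A'$ that vanishes on the new columns satisfies all but at most $b$ of the equations of $A$. Thus $\kappa(A')\le s+b+p$. Consequently
$$A'\in E_{m+p,s'}\quad\text{for some }1\le s'\le s+b+p.\tag{9}$$

**Counting reverse switchings.** Fix $A'$. Call two of its columns *twins* if every vector in $\ker A'$ takes the same value on both. There are at most $p^{s+b+p}$ twin classes.

Every twin of a new column has $x_e=z$. Since $A$ is deficient, each new column lies in a class of size less than $\sqrt n+p$. So there are at most $\big(p^{s+b+p}(\sqrt n+p)\big)^p$ choices for the new columns. These determine the rows $u_{j,i}$.

There are at most $n^b$ choices for $v_1,\dots,v_b$. Row $v_1$ and the rows $u_{j,i}$ together contain at most $4b/\delta^2$ old entries. These can be returned to $v_1,\dots,v_b$ in at most $b^{4b/\delta^2}$ ways, and this determines $A$. Finally, there are at most $(4b/\delta^2)^b$ choices for the lists.

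So at most $b^{O(b)}n^{b+p/2}$ switchings lead to any given $A'$.

**Conclusion.** Sum (8) over all good deficient $A$ of corank $s$, and use (9) and Lemma 6(b). The left side of (7) is at most
$$b^{O(b)}n^{-p/2}\sum_{s'=1}^{s+b+p}\ \sum_{m'\le2n}\Pr(E_{m',s'})\le b^{O(b)}n^{-1}.$$
Since $b=O(s)$, this is at most $n^{-1/2}$ when $c$ is small. $\square$

## 7. Sharpness

### The size bound in Theorem 1

Part (a) is optimal for $m=O(n)$ because a minor has at most $m$ elements. The next proposition shows that the general condition is optimal. Taking $h=2qr$ in it shows that (b) is optimal.

**Proposition 11.** For each $q$ there is $C$ with the following property. Suppose $2qr\le h\le(q^r-1)/(q-1)$ and $w(r,h)>Cm$. Then no $m$-element matroid contains all simple $\mathbb F_q$-representable matroids of rank $r$ and size $h$ as minors.

*Proof.* Write $w=w(r,h)$ and take $C\ge3$. If $h>q^{r-2}$, then $w<3h$, so $h>m$ and we are done. Otherwise put $u=q^{r-1}/h\ge q$.

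Start with the *frame* consisting of the vectors $e_j$ and $e_1+ae_j$, for $2\le j\le r$ and $a\in\mathbb F_q$. It has at most $qr\le h/2$ points. Complete it to $h$ points using vectors with first coordinate 1, of which at least $\frac34q^{r-1}$ are available. The number of completions is at least
$$(3u/4)^{h/2}\ge u^{h/4}\ge(q^2u)^{h/12}=q^{w/12}.$$

A vector $x$ with $x_1=1$ has $x_j=a$ exactly when it is spanned by $e_1+ae_j$ and the $e_i$ with $i\ne1,j$. So the matroid, with its frame labelled, determines the completion. Each isomorphism type therefore occurs at most $h^{qr}$ times.

We have $h\le w$ and $(r-\log_qh)^2\le w$, so $r\log h=o(w)$ as $w\to\infty$. For large $C$ there are therefore at least $q^{w/13}>3^m$ isomorphism types. An $m$-element matroid has at most $3^m$ minors. $\square$

### The corank range in Theorem 2

Let $2\log_2(2n)<s\le\sqrt n/2$. The dual of a corank-$s$ minor of $M_{\tau_s}$ is a restriction of the dual of $M_{\tau_s}$. So at most $(2n)^{2s}$ matroids of corank $s$ on the ground set $[2s]$ are isomorphic to minors of $M_{\tau_s}$.

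The matrices $[I_s\mid X]$ with $X\in\{0,1\}^{s\times s}$ give $2^{s^2}>(2n)^{2s}$ distinct such matroids, because their fundamental circuits differ. Hence one of them has $\tau(N)>\tau_s$. The corank range in Theorem 2 is therefore optimal up to a factor $O(\log\log n)$.

### Discreteness in Theorem 3(b)

Let $\mathbb F=\mathbb R$ and let the nonzero entries be independent Gaussians. The general conjecture of [10] then predicts the threshold $d_k/k$ for every simple $\mathbb Q$-representable matroid with a circuit.

However, the entries are almost surely algebraically independent, so every $M_m$ is a transversal matroid. Minors of transversal matroids are gammoids, and $M(K_4)$ is not a gammoid [12]. So $M(K_4)$ almost surely never appears.
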